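\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exemple}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{An exact cube-root law for the estimation risk\\ of the conditional VaR of large portfolios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inference available for Virtual and Filtered Historical Simulation keeps the number $m$ of assets fixed. This paper lets $m$ grow with the sample size $n$, possibly faster than any power of $n$, and allows the portfolio to be chosen after the data have been seen. The estimation risk is then no longer of order $n^{-1/2}$. Simultaneously over all long-only portfolios, the error on the violation probability is at most
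$$\left\{6\gamma^2\,\frac{\log (m/n^{2/3})}{n}\right\}^{1/3}$$
to first order, where $\gamma$ is an estimable measure of the cross-sectional dispersion of returns. The bound holds for dependent, non-Gaussian returns with a pervasive factor, and it is attained in a factor GARCH model. It yields explicit simultaneous confidence bands for the conditional VaR. We also show that no estimator restores the root-$n$ rate. The proof rests on an extension of the contraction principle for Rademacher processes.
\end{abstract}

\section{Introduction}

Banks using internal models under the Basel rules commonly compute Value-at-Risk (VaR) by historical simulation. Current positions are applied to past returns, possibly rescaled by a volatility, and an empirical quantile is reported. Two features of this practice complicate the assessment of its accuracy. The number $m$ of assets often exceeds the number $n$ of dates. Moreover, the positions are usually chosen by looking at those same dates.

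The econometric theory of estimation risk for the conditional VaR does not cover this situation. Francq and Zakoïan (2015) and Beutner, Heinemann and Smeekes (2024) treated a single return series, and Francq and Zakoïan (2018) a multivariate model of fixed dimension. With large portfolios in view, Francq and Zakoïan (2020) studied Virtual Historical Simulation (VHS), in which a univariate volatility model is fitted to the past returns that the current composition would have produced. They proved root-$n$ asymptotic normality for a given composition and a given $m$. Their target is a ``hybrid'' VaR, which in general differs from the conditional VaR. When risk is measured by the variance, Fan, Zhang and Yu (2012) showed that an $\ell_1$ constraint on the weights gives a uniform error of order $(\log m/n)^{1/2}$. Their argument uses the linearity of the variance in the covariance matrix and does not apply to quantiles. It is known that the VaR behaves badly when it is optimized (Ju and Pearson, 1999; Embrechts, Schied and Wang, 2022).

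The closest results concern empirical distributions of many projections of iid data. Koltchinskii and Panchenko (2002) obtained uniform bounds over convex hulls. Bartl and Mendelson (2023a, 2023b) proved uniform Dvoretzky--Kiefer--Wolfowitz inequalities, which for Gaussian vectors are sharp up to logarithmic factors. They also showed that the Gaussian bounds can fail for other distributions. Bounds in Wasserstein distance are given by Montanari and Zhou (2022) and Bartl and Mendelson (2026). In view of this literature, and of Kim and Pollard (1990), a cube-root rate is not unexpected. A risk manager needs more than a rate, however: the bound must be computable, and it must hold for non-Gaussian time series and estimated volatilities.

This paper provides such a bound, with the best possible constant. The main theorem shows that the error on the violation probability is at most $\{6\gamma^2\log(m/n^{2/3})/n\}^{1/3}$ to first order, for all long-only portfolios at once. The volatility model may be misspecified, and apart from the presence of one pervasive factor the cross-sectional dependence is arbitrary. Long-run variances and the estimation of the volatility parameters, which dominate the fixed-dimensional theory, do not enter the formula. A simultaneous confidence band is obtained simply by reporting the VaR at two shifted levels. For VHS the band covers the hybrid VaR. For Filtered Historical Simulation (FHS) with one volatility per asset, it covers the true conditional VaR given the past of all assets.

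Three further results show that these statements are sharp. The bound is attained in a one-factor GARCH model. In the same model, a manager who selects stocks so as to minimize the VHS figure makes it inconsistent for the true conditional VaR. Finally, we determine the minimax rate over smoothness classes, which is always slower than $n^{-1/2}$.

Section \ref{sec2} presents the estimators. The bound and the confidence bands are stated in Section \ref{sec3}, and their sharpness is the subject of Section \ref{sec4}. Appendix \ref{appA} contains the contraction principle and Appendix \ref{appB} the other proofs.

\section{Estimating the conditional VaR}\label{sec2}

\subsection{Conditional VaR of a data-dependent portfolio}

Let $y_t=(y_{1t},\dots,y_{mt})'$ be the vector of returns and $\mathcal F_t$ the information available at date $t$. A composition is a point $x$ of the simplex $\cS=\{x\in[0,1]^m:\sum_ix_i=1\}$. Fix $\alpha\in(0,1/2)$. The conditional VaR at date $t$, written $\VaR_t(x)$, is minus the $\alpha$-quantile of $x'y_t$ given $\mathcal F_{t-1}$.

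The composition actually held can be any function of the past. We therefore look for statements which hold for all $x$ on a single event of high probability. The observations are $y_{1-J},\dots,y_n$, where $J=\lceil\log^2m\rceil$, and the first $J$ of them serve as initial values.

\subsection{The VHS approach}

The virtual returns $x'y_t$ are filtered by a model of GARCH type, written in ARCH form with $J$ lags:
\begin{equation}\label{filter}
\sigma_t^2(x,\theta)=c_0(\theta)+\sum_{j=1}^Jc_j(\theta)(x'y_{t-j})^2,\qquad u_t(x,\theta)=\frac{x'y_t}{\sigma_t(x,\theta)},\qquad\theta\in\Theta .
\end{equation}
The GARCH(1,1) corresponds to $c_0=\theta_1/(1-\theta_3)$ and $c_j=\theta_2\theta_3^{j-1}$. Plain historical simulation corresponds to the \emph{trivial filter}: $\Theta$ is a point, $c_0=1$, and $c_j=0$ for $j\ge1$. For $\omega=(x,\theta,\xi)$ let
$$F_n(\omega)=\frac1n\sum_{t=1}^n\ind_{\{u_t(x,\theta)\le\xi\}},\qquad F(\omega)=P\{u_t(x,\theta)\le\xi\}.$$

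{\sc Step 1:} Let $\hat\theta(x)$ minimize over $\Theta$ the Gaussian quasi-maximum likelihood (QML) criterion
$$Q_n(x,\theta)=\frac1n\sum_{t=1}^n\{u_t^2(x,\theta)+\log\sigma_t^2(x,\theta)\}.$$

{\sc Step 2:} Compute $\hat\xi_\alpha(x)=\inf\{\xi:F_n(x,\hat\theta(x),\xi)\ge\alpha\}$.

{\sc Step 3:} Report $\widehat\VaR{}^{(\alpha)}_{VHS,t}(x)=-\sigma_t(x,\hat\theta(x))\,\hat\xi_\alpha(x)$.

\medskip
Write $\hat\omega(x)=(x,\hat\theta(x),\hat\xi_\alpha(x))$. The number $F(\hat\omega(x))$ is the long-run frequency of violations if the composition and the fitted model are kept. Ideally it equals $\alpha$.

Let $\theta(x)$ minimize $Q(x,\theta)=EQ_n(x,\theta)$, and let $\xi(x)$ be the $\alpha$-quantile of $u_t(x,\theta(x))$. The hybrid VaR of Francq and Zakoïan (2020), with a pseudo-true parameter in place of a true one, is
$$\VaR_{H,t}(x)=-\sigma_t(x,\theta(x))\,\xi(x).$$

\subsection{The FHS approach}

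Following Hull and White (1998) and Barone-Adesi, Giannopoulos and Vosper (1999), one may instead filter each asset separately. Suppose that
\begin{equation}\label{ccc}
y_{it}=\sigma_{it}\eta_{it},\qquad i=1,\dots,m,
\end{equation}
where $\sigma_{it}>0$ is $\mathcal F_{t-1}$-measurable, the vectors $\eta_t$ are iid with an unspecified joint distribution, and $\eta_t$ is independent of $\mathcal F_{t-1}$. Put $\bar\sigma_t(x)=\sum_ix_i\sigma_{it}$, and define $w_t(x)\in\cS$ by $w_{it}(x)=x_i\sigma_{it}/\bar\sigma_t(x)$. Then
$$\VaR_t(x)=-\bar\sigma_t(x)\,\xi(w_t(x)),$$
where $\xi(w)$ now denotes the $\alpha$-quantile of $w'\eta_t$.

Given estimates $\hat\sigma_{it}$, let $\hat\eta_{is}=y_{is}/\hat\sigma_{is}$. The estimator $\widehat\VaR{}^{(\alpha)}_{FHS,t}(x)$ is minus the empirical $\alpha$-quantile of the scenarios $\sum_ix_i\hat\sigma_{it}\hat\eta_{is}$, $1\le s\le n$. Up to scale, this is plain historical simulation on the residuals, with estimated weights $\hat w_t(x)$. No multivariate model is fitted.

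\section{Asymptotic properties of the VHS and FHS approaches}\label{sec3}

The dimension and the distribution of the returns may depend on $n$. The positive constants $c$ and $C$ do not.

\begin{itemize}
\item[{\bf A1:}] $m\ge n^{2/3+c}$ and $\log m=n^{o(1)}$.

\item[{\bf A2:}] $y_t=b_tf_t+e_t$, where $f_t$ is scalar and the entries of $b_t$ lie in $[c,C]$. The process $(b_t,e_t,f_t)$ is strictly stationary, and its $\beta$-mixing coefficients satisfy $n\beta(q)\to0$ for some $q=n^{o(1)}$. For some $\nu\in(0,2]$,
$$E|f_t|^{4+\nu}+\max_iE|e_{it}|^{4+\nu}\le C,\qquad E\max_i|e_{it}|^{4+\nu}\le n^{o(1)}.$$

\item[{\bf A3:}] Given $(b_t,e_t)$ and $(b_s,e_s,f_s)_{s<t}$, the variable $f_t$ has a density $p_t$. For some $\kappa\in(0,1]$,
$$p_t(v)\le A_t,\qquad|p_t(v)-p_t(v')|\le A_t|v-v'|^\kappa,$$
where each moment of $A_t$ is bounded in $n$.

\item[{\bf A4:}] $\Theta$ is a fixed compact convex subset of a Euclidean space. We have $c_0\ge c$ and $0\le c_j\le Ce^{-cj}$ for $j\ge0$. The $c_j$ are twice continuously differentiable, with derivatives of order $k=1,2$ bounded by $C(1+j)^kc_j$.
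\end{itemize}

Assumption {\bf A4} holds for the GARCH(1,1) on compact convex subsets of $(0,\infty)^2\times(0,1)$, and for the trivial filter. The factor $f_t$ is neither observed nor estimated. The vector $e_t$ may contain other factors and may depend on $f_t$. For the usual elliptical distributions, the factor structure only rules out a riskless long-only portfolio, as the next example shows.

\begin{exemple}\label{ell}
Let the $y_t$ be iid and distributed as $\sqrt V\,\mathcal N(0,R)$. Assume that the mixing variable $V$ has a finite moment of order $2+\nu/2$ and finite negative moments of all orders. This includes Gaussian laws and Student laws with more than four degrees of freedom. Assume also that $R_{ii}\le C$ and that $x'Rx\ge c$ on $\cS$.

Let $x_*$ minimize $x'Rx$ on $\cS$, and put $b=Rx_*/(x_*'Rx_*)^{1/2}$. The first-order condition gives $b_i\ge\sqrt c$. The Cauchy--Schwarz inequality gives $b_i\le\sqrt C$ and shows that $R-bb'$ is positive semidefinite. Under {\bf A1}, Assumptions {\bf A2} and {\bf A3} then hold with $f_t=\sqrt V\mathcal N(0,1)$, $e_t=\sqrt V\mathcal N(0,R-bb')$ and $A_t=E(V^{-1/2}+V^{-1}\mid e_t)$.
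\end{exemple}

We now define the coefficient which governs the estimation risk. For $z\in\mathbb R^m$, let $\mathrm{sd}_x(z)=\{\sum_ix_i(z_i-x'z)^2\}^{1/2}$. Put $\dot\sigma_{tj}=c_j(\theta)\,x'y_{t-j}/\sigma_t(x,\theta)$ and
$$D_t(\omega)=\mathrm{sd}_x\Big(y_t-\xi\sum_{j=1}^J\dot\sigma_{tj}\,y_{t-j}\Big),\qquad
\gamma(\omega)=\lim_{h\to0}\frac1{2h}E\left[D_t(\omega)\ind_{\{|x'y_t-\xi\sigma_t(x,\theta)|\le h\}}\right].$$
For the trivial filter, $\gamma$ is the density of $x'y_t$ at $\xi$, multiplied by the mean cross-sectional standard deviation of the returns on days when $x'y_t=\xi$. We estimate it by
$$\hat\gamma(\omega)=n^{-4/5}\sum_{t=1}^nD_t(\omega)\left(1-n^{1/5}|x'y_t-\xi\sigma_t(x,\theta)|\right)_+ .$$
Finally, let
$$L=\log(m/n^{2/3}),\qquad r_n=(L/n)^{1/3}.$$

The main result is the following.

\begin{theo}\label{main}
Let {\bf A1}--{\bf A4} hold, and let $\Omega=\cS\times\Theta\times\Xi$, where $\Xi$ is a compact interval. For every $\eps>0$, with probability tending to one,
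\begin{equation}\label{bound}
|F_n(\omega)-F(\omega)|\le\left[\{6\gamma^2(\omega)\}^{1/3}+\eps\right]r_n\qquad\text{for all }\omega\in\Omega .
\end{equation}
Moreover, $\gamma$ is bounded on $\Omega$ uniformly in $n$, and $\sup_\Omega|\hat\gamma-\gamma|\to0$ in probability. In particular, with probability tending to one,
$$|F(\hat\omega(x))-\alpha|\le\left[\{6\hat\gamma^2(\hat\omega(x))\}^{1/3}+\eps\right]r_n\qquad\text{for all }x\in\cS.$$
\end{theo}

\begin{rem}
The constant has a simple interpretation. Suppose that the idiosyncratic returns are independent with standard deviation $\tau$. By selecting stocks, one can add to the vector of past portfolio returns any vector of squared length up to about $2\tau^2L$. Let $\varphi$ be the density at the quantile. Erasing all violations of depth less than $d$ requires a squared length $n\varphi d^3/3$, and removes a fraction $\varphi d$ of the sample. Equating the two lengths gives $\varphi d=(6\tau^2\varphi^2L/n)^{1/3}$. Theorem \ref{main} says that no way of choosing the weights does better, in any market satisfying the assumptions.
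\end{rem}

To pass to the hybrid VaR we need an identification condition on a set $\cX\subset\cS$ of compositions.

\begin{itemize}
\item[{\bf A5:}] For all $x\in\cX$ and $\theta\in\Theta$, $Q(x,\theta)\ge Q(x,\theta(x))+c\|\theta-\theta(x)\|^2$. The density $\varphi(x)$ of $u_t(x,\theta(x))$ at $\xi(x)$ is at least $c$.
\end{itemize}

Write $\gamma(x)=\gamma(x,\theta(x),\xi(x))$. For a fixed $\eps>0$, let
\begin{equation}\label{shift}
\hat\Delta(x)=\left[\{6\hat\gamma^2(\hat\omega(x))\}^{1/3}+\eps\right]r_n .
\end{equation}

\begin{theo}\label{vhs}
Let {\bf A1}--{\bf A5} hold. With probability tending to one, for all $x\in\cX$ and $1\le t\le n+1$,
$$\left|\widehat\VaR{}^{(\alpha)}_{VHS,t}(x)-\VaR_{H,t}(x)\right|\le\sigma_t(x,\theta(x))\left[\frac{\{6\gamma^2(x)\}^{1/3}}{\varphi(x)}+\eps\right]r_n$$
and
\begin{equation}\label{band}
\widehat\VaR{}^{(\alpha+\hat\Delta(x))}_{VHS,t}(x)\le\VaR_{H,t}(x)\le\widehat\VaR{}^{(\alpha-\hat\Delta(x))}_{VHS,t}(x).
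\end{equation}
\end{theo}

We turn to the true conditional VaR in Model \eqref{ccc}. Here $\varphi(w)$ and $\gamma(w)$ refer to the trivial filter applied to $(\eta_t)$.

\begin{itemize}
\item[{\bf A6:}] $(\eta_t)$ satisfies {\bf A2} and {\bf A3} in place of $(y_t)$, and $\varphi(w)\ge c$ for all $w\in\cS$.
\item[{\bf A7:}] $\max_{i\le m}\max_{1\le t\le n+1}|\hat\sigma_{it}/\sigma_{it}-1|=O_P(n^{-0.45})$.
\end{itemize}

The distributions of Example \ref{ell} satisfy {\bf A6}. Assumption {\bf A7} concerns only the $m$ individual fits, and it can hold for returns with very heavy tails.

\begin{lem}\label{ebe}
Let {\bf A1} and {\bf A4} hold. Suppose that each $(y_{it})_t$ is strictly stationary, with
$$\sigma_{it}^2=c_0(\theta_i)+\sum_{j\ge1}c_j(\theta_i)y_{i,t-j}^2,$$
with $\beta$-mixing coefficients at most $Ce^{-cq}$, and with $E|y_{it}|^s\le C$ for some $s\in(0,2]$. Fit the filter \eqref{filter} to each asset by Student QML, that is, with the loss $\log\sigma^2+6\log\{1+y^2/(5\sigma^2)\}$. Suppose that the population criterion of asset $i$, computed with all lags, exceeds its value at $\theta_i$ by at least $c\|\theta-\theta_i\|^2$ on $\Theta$. Then {\bf A7} holds.
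\end{lem}

The last condition is one of identification. It fixes the scale of $\eta_{it}$, which \eqref{ccc} leaves free.

\begin{theo}\label{fhs}
Let \eqref{ccc}, {\bf A1}, {\bf A6} and {\bf A7} hold. With probability tending to one, for all $x\in\cS$ and $1\le t\le n+1$,
$$\left|\widehat\VaR{}^{(\alpha)}_{FHS,t}(x)-\VaR_t(x)\right|\le\bar\sigma_t(x)\left[\frac{\{6\gamma^2(w_t(x))\}^{1/3}}{\varphi(w_t(x))}+\eps\right]r_n$$
and
$$\widehat\VaR{}^{(\alpha+\hat\Delta)}_{FHS,t}(x)\le\VaR_t(x)\le\widehat\VaR{}^{(\alpha-\hat\Delta)}_{FHS,t}(x).$$
Here $\hat\Delta$ is given by \eqref{shift} for the trivial filter, the residuals $\hat\eta_s$ and the weights $\hat w_t(x)$.
\end{theo}

\begin{rem}
The bands hold at the forecast date $t=n+1$ and for any rule selecting $x$, without sample splitting. They involve no confidence level, because the fluctuations of the worst-case error are of smaller order than the bound.
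\end{rem}

\begin{rem}
A fully invested portfolio with short positions of total size at most $a$ is a convex combination of the $m^2$ portfolios holding $1+a$ in one asset and $-a$ in one asset. Theorems \ref{main} and \ref{vhs} apply to these $m^2$ synthetic assets, provided their loadings stay in $[c,C]$.
\end{rem}

\section{Illustrations and sharpness}\label{sec4}

\subsection{A factor GARCH model}

Consider a one-factor model of the kind used by Francq and Zakoïan (2020) to motivate VHS:
\begin{equation}\label{onefac}
y_{it}=f_t+e_{it},\qquad e_{it}\text{ iid }\mathcal N(0,\tau^2),\text{ independent of }(f_t),\quad\tau>0.
\end{equation}
We treat two cases together.

In the \emph{dynamic case}, $f_t$ is a stationary GARCH(1,1) with Gaussian innovations, volatility $\sigma_{0t}$ and $E|f_t|^{4+\nu}<\infty$. Its parameter $\theta_0$ is interior to $\Theta$, and a GARCH(1,1) is fitted. In the \emph{static case}, the $f_t$ are iid $\mathcal N(0,1)$, $\sigma_{0t}=1$, and the filter is trivial. Under {\bf A1}, Assumptions {\bf A2}--{\bf A4} hold in both cases; see Carrasco and Chen (2002) for the geometric $\beta$-mixing of the factor.

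Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and let $\xi_\alpha=\Phi^{-1}(\alpha)$. Put
$$\gamma_0=\tau\phi(\xi_\alpha)\,E\Big[\frac1{\sigma_{0t}}\Big\{1+\frac{\xi_\alpha^2}{\sigma_{0t}^2}\sum_{j\ge1}c_j^2(\theta_0)f_{t-j}^2\Big\}^{1/2}\Big].$$
Let $\pi_n=\exp\{-(\log n\,\log J)^{1/2}\}$. This sequence is $n^{-o(1)}$ and is smaller than any negative power of $J$. Denote by $\cX_n$ the set of equally weighted portfolios of $k_n=\lceil n^{2/3}/\pi_n\rceil$ assets. All these portfolios have the same conditional VaR, namely $-\xi_\alpha(\sigma_{0t}^2+\tau^2/k_n)^{1/2}$.

\begin{theo}\label{sharp}
Let {\bf A1} hold in Model \eqref{onefac}. The following limits hold in probability.
\begin{enumerate}
\item[(i)] $\gamma(\hat\omega(x))\to\gamma_0$ uniformly on $\cX_n$, and
$$\max_{x\in\cX_n}\frac{F(\hat\omega(x))-\alpha}{r_n}\to(6\gamma_0^2)^{1/3},\qquad
\max_{x\in\cX_n}\frac{\hat\xi_\alpha(x)-\xi_\alpha}{r_n}\to\frac{(6\gamma_0^2)^{1/3}}{\phi(\xi_\alpha)} .$$
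\item[(ii)] In the dynamic case, $\min_{x\in\cX_n}\widehat\VaR{}^{(\alpha)}_{VHS,n+1}(x)\to-\xi_\alpha\sqrt{c_0(\theta_0)}$.
\end{enumerate}
\end{theo}

Part (i) shows that the constant $6$ cannot be lowered in Theorem \ref{main}. The static case shows the same for Theorems \ref{vhs} and \ref{fhs}. In that case, intervals of width $O_P(n^{-1/2})$ around the estimator have simultaneous coverage tending to zero.

Part (ii) separates the two approaches. Since $\sigma_{0t}^2>c_0(\theta_0)$, the VHS figure of the selected portfolio is inconsistent for its true conditional VaR. Among many stocks, one can find a portfolio whose last virtual returns are all near zero, and the filter then reports its lowest possible volatility. The band \eqref{band} is not contradicted, because the hybrid VaR is manipulated in the same way. When \eqref{ccc} is a suitable model, Theorem \ref{fhs} protects against this effect.

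\subsection{Other estimators}

One may ask whether another estimator recovers the root-$n$ rate. For any $\kappa>0$, let $\mathcal P_\kappa$ be the class of distributions of iid vectors $y_t=f_t(1,\dots,1)'+e_t$ with the following properties:
\begin{itemize}
\item $\max_i|e_{it}|\le1$ and $Ef_t^6\le C$;
\item the density of $f_t$ given $e_t$ has Hölder norm of order $\kappa$ at most $C$;
\item for each $x\in\cS$, the $\alpha$-quantile $\xi(x)$ of $x'y_t$ lies in $[-C,C]$, and the density of $x'y_t$ is at least $c$ on $[\xi(x)-c,\xi(x)+c]$.
\end{itemize}
Here $c$ is small enough and $C$ is large enough, depending on $\alpha$ and $\kappa$. These distributions satisfy {\bf A2} and {\bf A3}.

\begin{theo}\label{minimax}
Under {\bf A1}, with the infimum taken over all estimators,
$$\inf_{\tilde\xi}\ \sup_{P\in\mathcal P_\kappa}E\sup_{x\in\cS}|\tilde\xi(x)-\xi(x)|\asymp\left(\frac{\log m}n\right)^{\frac{\kappa+1}{2\kappa+3}}.$$
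The upper bound is achieved by a kernel-smoothed quantile.
\end{theo}

The exponent is always below $1/2$, and it tends to $1/3$ as $\kappa\to0$. Smoothing therefore helps, by an amount which depends on the regularity of the density. Exponents of this form also occur in smoothed maximum score estimation (Horowitz, 1992; Feng, Ning and Zhao, 2022).

\section{Conclusion}

When a portfolio is chosen among many assets, the estimation risk of historical simulation comes mainly from the freedom to select the weights. Its worst-case size is given by a formula involving only $m$, $n$ and the cross-sectional dispersion of returns near the VaR. The formula leads to bands which can be computed without a multivariate model, and whose constant cannot be improved.

Some limitations should be kept in mind. The bound is conservative for a portfolio fixed in advance, and it can be conservative in markets with little idiosyncratic variation. The moment conditions of the VHS results are stronger than those of the fixed-dimensional theory, since they bear on the largest return in the cross-section. The exact constant for $m$ of order $n^{2/3}$ or less is not determined here. Finally, the results are asymptotic and the remainder terms may decay slowly. We have not studied their accuracy by simulation.

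\appendix
\begin{center}\Large\bf Appendices\end{center}

\section{A contraction principle}\label{appA}

The comparison theorem of Ledoux and Talagrand (1991, Theorem 4.12) removes a nonlinear function from a Rademacher process at the cost of its Lipschitz constant. That cost is too high for our purpose. The next lemma replaces the Lipschitz constant by the distribution of the derivative.

\begin{lem}\label{contr}
Let $\psi_1,\dots,\psi_N$ be independent random functions on a compact interval $I$, with a nonrandom Lipschitz constant and with $E\psi_j(z)=0$ for all $z$. Let $\zeta_1,\dots,\zeta_N$ be independent, bounded and centered. Assume that, for almost every $z$, $Eg(\psi_j'(z))\le Eg(\zeta_j)$ for all convex $g$. Then, for any nonempty $\mathcal T\subset I^N$,
$$E\sup_{z\in\mathcal T}\sum_{j=1}^N\psi_j(z_j)\le E\sup_{z\in\mathcal T}\sum_{j=1}^N\zeta_jz_j .$$
\end{lem}

\noindent{\bf Proof.} By continuity we may take $\mathcal T$ finite. We replace the summands one at a time, conditioning on the others. It thus suffices to show that, for any function $B$ on $\mathcal T$,
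$$E\max_{\mathcal T}\{B(z)+\psi_1(z_1)\}\le E\max_{\mathcal T}\{B(z)+\zeta_1z_1\}.$$
Let $Z$ be a maximizer on the left. On an extension of the probability space, let $\zeta^*$ have the law of $\zeta_1$ and be comonotone with $Z_1$.

For any centered $X$ and any event $G$,
$$E(X\ind_G)\le\inf_s\{sP(G)+E(X-s)_+\}.$$
Equality holds when $X=\zeta^*$ and $G=\{Z_1>v\}$, because $\zeta^*$ takes its largest values on $G$. The assumption, applied to $g(\cdot)=(\cdot-s)_+$, therefore gives
$$E[\psi_1'(v)\ind_{\{Z_1>v\}}]\le E[\zeta^*\ind_{\{Z_1>v\}}]\qquad\text{for almost every }v.$$
Integrate over $v\in I$. Since $\psi_1(\min I)$ and $\zeta^*$ are centered, we get $E\psi_1(Z_1)\le E\zeta^*Z_1$. Hence
$$E\{B(Z)+\psi_1(Z_1)\}\le E\{B(Z)+\zeta^*Z_1\}\le E\max_{\mathcal T}\{B(z)+\zeta^*z_1\}.\eqno\Box$$

The one-sided Ledoux--Talagrand inequality is the case where $\psi_j$ is a random sign times a $1$-Lipschitz function. We mainly use $\psi_j(z)=\chi(U_j-z)-E\chi(U_j)$ with $U_j$ uniform, for which the law of $\psi_j'(z)$ does not depend on $z$. The rearrangement inequality in the proof is classical (see Dhaene et al., 2002). Convex-order contraction results under tail envelopes are given by Khribch and Chérief-Abdellatif (2026).

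\section{Proofs}\label{appB}

\subsection{Preliminaries}

We write $X\lesssim Y$ if $X\le n^{o(1)}Y$, with a deterministic factor which is uniform in all indices. Statements hold for $n$ large, and we may assume $q\ge J$.

We use the inequalities of Hoeffding, McDiarmid and Dudley (see Boucheron, Lugosi and Massart, 2013), and the coupling of Berbee (1979) in the following form. Blocks of the process which are separated by at least $q$ dates can be replaced by independent blocks with the same marginal laws, except on an event of probability at most $\beta(q)$ per block. We also use the Chernoff bound for independent $X_j\in[0,B]$ and $\eps\in(0,1]$:
\begin{equation}\label{chern}
P\Big\{\sum X_j>(1+\eps)\sum EX_j+BM/\eps\Big\}\le e^{-M}.
\end{equation}

Let
$$W_t=1+\|e_t\|_\infty+\max_{1\le j\le J}\|y_{t-j}\|_\infty,\qquad\overline W_t=W_t+|f_t|,$$
so that $E\overline W_t^{4+\nu}\lesssim1$. Let $\mathcal V_t$ consist of the vectors $b_t$, $e_t/W_t$ and $y_{t-j}/W_t$ for $1\le j\le J$, together with all coordinatewise products of two of them. These vectors have bounded entries. For $\omega,\omega^\circ\in\Omega$ put
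$$\rho_t=\rho_t(\omega,\omega^\circ)=\max_{v\in\mathcal V_t}|(x-x^\circ)'v|+\|(\theta,\xi)-(\theta^\circ,\xi^\circ)\|.$$
Let $\bar\rho(\omega,\omega^\circ)$ be its expectation for fixed arguments.

The event $\{u_t(x,\theta)\le\xi\}$ is $\{f_t\le z_t(\omega)\}$, where
$$z_t(\omega)=\frac{\xi\sigma_t(x,\theta)-x'e_t}{x'b_t}.$$
Let $a_{it}(\omega)$ be the derivative of $z_t$ with respect to $x$, in the direction from $x$ to the $i$-th vertex of $\cS$:
$$a_{it}=\frac1{x'b_t}\Big\{\xi\sum_j\dot\sigma_{tj}(y_{i,t-j}-x'y_{t-j})-(e_{it}-x'e_t)-z_t(b_{it}-x'b_t)\Big\}.$$
Put $s_t(\omega)=(\sum_ix_ia_{it}^2)^{1/2}$. A superscript $\circ$ denotes evaluation at $\omega^\circ$.

As a function of the lagged virtual returns, $\sigma_t$ is the Euclidean norm of a vector whose first entry is $\sqrt{c_0}$. Its first and second partial derivatives are therefore bounded by $\sqrt{c_j}$ and $C\sqrt{c_jc_k}$. By {\bf A4}, the $\theta$-derivatives of $\log\sigma_t$ of order $k=1,2$ are bounded by $CJ^k$. Taylor's formula gives
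\begin{gather}
|z_t|+\max_i|a_{it}|\lesssim W_t,\qquad|z_t-z_t^\circ|+\Big|\sum_ix_ia_{it}^\circ\Big|\lesssim W_t\rho_t,\qquad\max_i|a_{it}-a_{it}^\circ|\lesssim W_t^2\rho_t,\label{lip}\\
\Big|z_t-z_t^\circ-\sum_ix_ia_{it}^\circ\Big|\lesssim W_t^2\rho_t^2+W_t\|(\theta,\xi)-(\theta^\circ,\xi^\circ)\|.\label{taylor}
\end{gather}
Now $a_{it}^\circ$ is an affine function of the $i$-th entries of $b_t$, $e_t/W_t$ and $y_{t-j}/W_t$, with coefficients $\lesssim W_t$. The products included in $\mathcal V_t$ thus give
\begin{equation}\label{quad}
\Big|\sum_ix_i(a_{it}^\circ)^2-(s_t^\circ)^2\Big|\lesssim W_t^2\rho_t,\qquad|s_t^2-(s_t^\circ)^2|\lesssim W_t^3\rho_t,\qquad|D_t^2-(D_t^\circ)^2|\lesssim\overline W_t^3\rho_t .
\end{equation}

As a function of $f_t$, $D_t$ is Lipschitz with a bounded constant, and it equals $x'b_t\,s_t$ at $f_t=z_t$. Also $Es_t^2\le C$, by {\bf A2} and the summability of $\sqrt{c_j}$. Integrating over $f_t$ shows that, for any probability density $\cK$ on $[-1,1]$,
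\begin{equation}\label{gam}
E\Big[\frac{D_t}h\,\cK\Big(\frac{x'y_t-\xi\sigma_t}h\Big)\Big]=E[p_t(z_t)s_t]+O(h^\kappa)
\end{equation}
uniformly on $\Omega$. Hence $\gamma=E[p_t(z_t)s_t]\le C$. By \eqref{lip}, \eqref{quad} and Hölder's inequality,
\begin{equation}\label{gamcont}
|\gamma(\omega)-\gamma(\omega^\circ)|\lesssim E[A_tW_t^2\rho_t^{\kappa/2}]\lesssim\bar\rho(\omega,\omega^\circ)^{\kappa/2}.
\end{equation}
Similarly, $\partial F/\partial\xi=E[p_t(z_t)\sigma_t/x'b_t]$ is uniformly bounded and uniformly Hölder in $\xi$, and $\|\partial F/\partial\theta\|\le CJ$.

The next lemma uses the sampling argument of Maurey (Pisier, 1981).

\begin{lem}\label{net}
For $n^{-1}\le\delta\le1$ there is a deterministic set $\mathcal N_\delta\subset\Omega$, with $\log|\mathcal N_\delta|\lesssim\delta^{-2}$, which has the following property. For every realization of the data and every $\omega\in\Omega$, some $\omega^\circ\in\mathcal N_\delta$ satisfies
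$$\max_{t\le n}\rho_t(\omega,\omega^\circ)\le\delta,\qquad\bar\rho(\omega,\omega^\circ)\le\delta,\qquad\|(\theta,\xi)-(\theta^\circ,\xi^\circ)\|\le n^{-2}.$$
\end{lem}

\noindent{\bf Proof.} Take the product of an $n^{-2}$-net of $\Theta\times\Xi$ with the set of averages of $\lceil J\delta^{-2}\rceil$ vertices of $\cS$. Given $x$, draw these vertices independently with probabilities $x_i$, and call $x^\circ$ their average. By Hoeffding's inequality, $|(x-x^\circ)'v|>\delta/4$ has probability at most $2e^{-cJ}$ for each $v$ with bounded entries. This is smaller than any power of $n$.

A union bound gives the first property with probability tending to one. Markov's inequality, applied to the probability of $\{\rho_t>\delta/2\}$ under the law of the data, gives the second. Hence some draw satisfies both.\hfill$\Box$

\begin{lem}\label{maxi}
Let {\bf A1}, {\bf A2} and {\bf A4} hold, and fix $\eps>0$.
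\begin{enumerate}
\item[(a)] Let $g_t(\omega)$ and $\Lambda_t$ be stationary functions of $(b_s,e_s,f_s)_{t-J\le s\le t}$, with $|g_t|\le\Lambda_t$ and $|g_t-g_t^\circ|\le\Lambda_t\rho_t$. Then
$$\sup_\Omega\Big|\frac1n\sum_{t=1}^ng_t-Eg_t\Big|=O_P\{n^{-1/2+\eps}(E\Lambda_t^2)^{1/2}\}.$$
\item[(b)] Let {\bf A3} hold too. Let $\Gamma$ be a Lipschitz function which is constant on each side of $[-1,1]$, and let $g_t=\Gamma\{(f_t-z_t)/h\}$ with $0<h\le1$. Then the same supremum is $O_P\{n^\eps(nh)^{-1/2}\}$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} Split the dates into residue classes modulo $2q$. By Berbee's coupling, outside an event of probability $O\{n\beta(q)\}$ we may take the windows $[t-J,t]$ within each class to be iid. As $q\lesssim1$, it suffices to bound the expected supremum within one class. We symmetrize with random signs $\varsigma_t$.

For (a), condition on the data. Dudley's entropy integral, truncated at $\delta=1/n$, and Lemma \ref{net} give
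\begin{equation}\label{dud}
E_\varsigma\sup_\Omega\Big|\sum_t\varsigma_tg_t\Big|\lesssim\Big(\sum_t\Lambda_t^2\Big)^{1/2}.
\end{equation}
This proves (a).

For (b), condition on all variables in each window except $f_t$. Let $A_t^*$ be the conditional expectation of $A_t$, and let $\psi_t(z)=\varsigma_t\Gamma\{(f_t-z)/h\}$. The variable $\psi_t'(z)$ is symmetric, is bounded by $C/h$, and is nonzero with probability at most $\min(1,2hA_t^*)$. It is thus dominated in convex order by $C\varsigma_tB_t/h$, where $B_t$ is Bernoulli with that probability. Lemma \ref{contr} gives
\begin{equation}\label{smooth}
E\sup_\Omega\sum_t\psi_t(z_t)\le\frac Ch\,E\sup_\Omega\sum_t\varsigma_tB_tz_t .
\end{equation}
By \eqref{lip} and \eqref{dud}, the right side is $\lesssim h^{-1}(nEB_tW_t^2)^{1/2}\lesssim(n/h)^{1/2}$. By symmetry, taking absolute values at most doubles this bound and adds $O(\sqrt n)$.\hfill$\Box$

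\subsection{Proof of Theorem \ref{main}}

Fix $\eps\in(0,1)$. By {\bf A1}, $n^{-1/3}\le r_n\lesssim n^{-1/3}$ and $L\ge c\log n$. Choose $a\in(0,\kappa/200]$ so small that $12a\log n+1\le\eps L$. Put
$$\delta=n^{-1/3+6a},\quad h=n^{-1/3+10a},\quad K=n^{3a},\quad\ell=\lceil n^{11a}\rceil,\quad k=\lceil\delta^{-2}\rceil .$$

The plan is to keep only the dates at which $f_t$ is close to its threshold. At these dates $f_t$ is conditionally uniform and $z_t$ is nearly linear in $x$, so that Lemma \ref{contr} applies.

\medskip\noindent{\it Step 1: localization.} Let $\Gamma$ equal $1$ on $(-\infty,-1]$, equal $0$ on $[1,\infty)$, and be linear in between. Put
$$\chi(v)=\ind_{\{v\le0\}}-\Gamma(v/h).$$
This function is supported in $[-h,h]$ and has integral zero. By {\bf A3}, $|E\chi(f_t-z_t)|\le Ch^{1+\kappa}=o(r_n)$. Since $(nh)^{-1/2}=n^{-1/3-5a}$, Lemma \ref{maxi}(b) gives, uniformly on $\Omega$,
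\begin{equation}\label{local}
n\{F_n(\omega)-F(\omega)\}=\sum_{t=1}^n\chi\{f_t-z_t(\omega)\}+o_P(nr_n).
\end{equation}
We bound the sum from above. Since $-\chi(v)\le\chi(-v)$, the lower bound follows from the same argument with the signs of $f_t$ and $z_t$ reversed.

Attach to each $\omega$ a \emph{label} $(\omega^\circ,x^\flat)$, where $\omega^\circ\in\mathcal N_\delta$ is given by Lemma \ref{net} and $x_i^\flat=\lfloor kx_i\rfloor/k$. The set of possible labels is deterministic and has at most $|\mathcal N_\delta|(m+1)^k$ elements. We can thus choose $M\lesssim n^{2/3-12a}$ such that the number of labels is $o(e^M)$. An event of probability $O(e^{-M})$ for each label may be ignored for all labels simultaneously.

\medskip\noindent{\it Step 2: selection of the dates.} Divide $\{1,\dots,n\}$ alternately into long blocks of length $\ell$ and short blocks of length $2q$. Extend each block by the $J$ preceding dates. By Berbee's coupling, we may treat the extended long blocks as independent, and separately the extended short blocks. This is done once for all labels.

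Fix a label. Call $t$ \emph{active} if $|f_t-z_t^\circ|\le3h\max(1,W_t/K)$. By \eqref{lip}, every $\omega$ with this label satisfies $|z_t-z_t^\circ|\le hW_t/K$. Hence only active dates contribute to \eqref{local}.

For $t$ in a long block, let $p_t^*$ be the density of $f_t$ given $(b_t,e_t)$ and the earlier variables of the extended block. It satisfies {\bf A3} with $A_t$ replaced by its conditional expectation. Let $p_t^-$ be the minimum of $p_t^*$ on $I_t=[z_t^\circ-3h,z_t^\circ+3h]$. Let the $V_t$ be auxiliary independent uniform variables on $[0,1]$. Call $t$ \emph{regular} if
$$W_t\le K,\qquad f_t\in I_t,\qquad V_t\,p_t^*(f_t)\le p_t^- .$$
Given the conditioning variables and the earlier $V_s$, a date with $W_t\le K$ is regular with probability $6hp_t^-$. If it is regular, then $f_t$ is uniform on $I_t$. We \emph{select} the first regular date of each long block, if there is one.

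An active date which is not selected falls in one of four categories. For each, we bound the expected number of such dates divided by $n$.
\begin{enumerate}
\item[i)] It lies in a short block. The bound is $\lesssim h/\ell$.
\item[ii)] It has $W_t>K$. The bound is $ChK^{-1}E[A_tW_t\ind_{\{W_t>K\}}]\lesssim hK^{-4}$.
\item[iii)] It has $W_t\le K$ and $f_t\in I_t$, but is not regular. The bound is $Ch^{1+\kappa}$.
\item[iv)] It is regular and follows another regular date of its block. By the Cauchy--Schwarz inequality, two given dates are both regular with probability at most $Ch^{3/2}$. The bound is $C\ell h^{3/2}$.
\end{enumerate}
All four bounds are $\lesssim n^{-1/3-a}$. A block contains at most $\ell$ dates, and $\ell M\lesssim n^{2/3-a}$. By \eqref{chern}, the number of active dates which are not selected is $o(nr_n)$ for all labels, with probability tending to one. Since $|\chi|\le1$, these dates can be dropped.

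Index the selected dates by $j=1,\dots,N$. Write $a_{ij}$ and $s_j$ for the values of $a_{it}^\circ$ and $s_t^\circ$ at these dates, and put
$$U_j=f_t-z_t^\circ,\qquad S=\frac1{6h}\sum_{j=1}^N(s_j+\eps).$$
We have $EN\le Cnh$ and
$$ES\le nE[p_t(z_t^\circ)(s_t^\circ+\eps)]\le n\{\gamma(\omega^\circ)+C\eps\}.$$
Each block contributes $\lesssim K/h$ to $S$, and $KM/h\lesssim n^{1-19a}$. By \eqref{chern} again, we may assume that
\begin{equation}\label{good}
N\le Cnh,\qquad S\le n\gamma_\eps,\qquad\text{where }\gamma_\eps=\gamma(\omega^\circ)+C_1\eps
\end{equation}
and $C_1$ is a constant which does not depend on $\eps$.

From now on we condition on the selected dates and on $W_t$ and $\mathcal V_t$ at these dates. These variables determine $N$, $S$ and the $a_{ij}$. Conditionally, the $U_j$ are independent and uniform on $[-3h,3h]$.

\medskip\noindent{\it Step 3: a Lipschitz majorant.} Put
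$$T=n(6\gamma_\eps^2)^{1/3}r_n,\qquad\mu=\frac T{n\gamma_\eps},\qquad\lambda=\frac{3L}T,\qquad H_j=\mu(s_j+\eps).$$
For fixed $\eps$ we have $\mu\asymp r_n$ and $\lambda\asymp r_n^2$. Also $\mu\eps\le H_j\lesssim Kr_n$, so that $H_j\le h$. For $0<H\le h$ let
$$\chi_H(v)=\chi(v)+(1-v/H)^2\,\ind_{\{0<v<H\}} .$$
This function is continuous, is supported in $[-h,h]$, and satisfies $\chi\le\chi_H$ and $|\chi_H|\le1$. A direct computation gives
\begin{equation}\label{chiH}
|\chi_H'|\le\frac2H,\qquad\int\chi_H=\frac H3,\qquad\int(\chi_H')^2=\frac4{3H}-\frac1{2h}.
\end{equation}

Let $\mathcal T$ be the set of $x\in\cS$ which round down to $x^\flat$ and satisfy $\max_{v\in\mathcal V_t}|(x-x^\circ)'v|\le\delta$ at all selected dates. It is determined by the conditioning variables. It contains the composition of every $\omega$ with the given label, and we may assume it nonempty.

For $x\in\mathcal T$ put $w_j(x)=\sum_ix_ia_{ij}$. By \eqref{lip} and \eqref{quad},
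\begin{equation}\label{cell}
|w_j(x)|\le h,\qquad\sum_ix_ia_{ij}^2\le(s_j+\eps)^2 .
\end{equation}
By \eqref{taylor} and \eqref{chiH}, replacing $z_t-z_t^\circ$ by $w_j(x)$ inside $\chi_{H_j}$ changes the sum over $j$ by $\lesssim NK^2\delta^2/r_n\lesssim n^{1/3+28a}$, which is $o(nr_n)$. The sum in \eqref{local} is therefore at most $Y+o(nr_n)$, where
$$Y=\sup_{x\in\mathcal T}\sum_{j=1}^N\chi_{H_j}\{U_j-w_j(x)\}.$$

\medskip\noindent{\it Step 4: the expectation of $Y$.} For $|z|\le h$, the variable $U_j-z$ is uniform on an interval of length $6h$ which contains the support of $\chi_{H_j}$. Hence $\chi_{H_j}(U_j-z)$ has mean $H_j/(18h)$. Its derivative in $z$ has the law of $\zeta_j=-\chi_{H_j}'(U_j)$, and
$$E\zeta_j=0,\qquad|\zeta_j|\le\frac2{H_j},\qquad E\zeta_j^2\le\frac2{9hH_j}.$$
Lemma \ref{contr} gives
$$EY\le\frac{\mu S}3+E\sup_{x\in\mathcal T}\sum_ix_iG_i,\qquad\text{where }G_i=\sum_j\zeta_ja_{ij}.$$
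Since $\lambda|\zeta_ja_{ij}|\lesssim Kr_n\to0$, we have
$$\log Ee^{\lambda G_i}\le\Psi_i:=(1+\eps)\lambda^2\sum_j\frac{a_{ij}^2}{9hH_j}.$$
By \eqref{cell}, $\sum_ix_i\Psi_i\le(1+\eps)\,2\lambda^2S/(3\mu)$ on $\mathcal T$.

Write $x=x^\flat+v$, so that $0\le v_i\le\min(x_i,1/k)$. The term $\sum_ix_i^\flat G_i$ does not depend on $x\in\mathcal T$ and has mean zero. Apply the inequality $g\le\log(m/k)+(k/m)e^g$ to $g=\lambda G_i-\Psi_i$, multiply by $v_i$, and sum over $i$:
$$\lambda\sum_iv_iG_i\le\sum_ix_i\Psi_i+\log\frac mk+\frac1m\sum_ie^{\lambda G_i-\Psi_i}.$$
The last term does not depend on $x$ and has mean at most one. By the choice of $a$, $\log(m/k)+1\le(1+\eps)L$. Thus
$$EY\le(1+\eps)\Big\{\frac{\mu S}3+\frac L\lambda+\frac{2\lambda S}{3\mu}\Big\}\le(1+\eps)T .$$
Indeed, $S\le n\gamma_\eps$ and $T^3=6L(n\gamma_\eps)^2$, so each of the three terms in braces is at most $T/3$.

\medskip\noindent{\it Step 5: concentration.} Changing one $U_j$ changes $Y$ by at most $2$. By McDiarmid's inequality and \eqref{good},
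$$P(Y>EY+\eps T)\le\exp\{-\eps^2T^2/(2N)\}\le\exp(-c_\eps n^{2/3-10a})\le e^{-M}.$$
Hence, with probability tending to one, $Y\le(1+2\eps)T$ for all labels. By \eqref{gamcont}, $\gamma(\omega^\circ)=\gamma(\omega)+o(1)$ uniformly. Since $\gamma$ is bounded and $\eps$ is arbitrary, \eqref{bound} follows.

\medskip\noindent{\it Step 6: the remaining assertions.} In the definition of $\hat\gamma$, replace $D_t$ by $(D_t^2+n^{-1/2}\overline W_t^2)^{1/2}$. This changes $\hat\gamma$ and its expectation by at most $O_P(n^{-1/21})$, uniformly. By \eqref{quad}, Lemma \ref{maxi}(a) applies to the modified average with $\Lambda_t\lesssim n^{9/20}\overline W_t^2$. Together with \eqref{gam}, this gives $\sup_\Omega|\hat\gamma-\gamma|=o_P(1)$.

Finally, $E|u_t(x,\theta)|\le C$. By \eqref{bound}, all the $\hat\xi_\alpha(x)$ lie in a fixed compact interval with probability tending to one. The empirical distribution function is at least $\alpha$ at $\hat\xi_\alpha(x)$ and is less than $\alpha$ to its left. The last assertion then follows from \eqref{bound} and the continuity of $F$ and $\gamma$ in $\xi$.\hfill$\Box$

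\subsection{Proof of Theorem \ref{vhs}}

Let $\nabla$ denote the gradient in $\theta$. Suppose that a function $Q^0$ satisfies $Q^0(\theta)\ge Q^0(\theta^0)+c\|\theta-\theta^0\|^2$ on $\Theta$. Since $Q_n(x,\hat\theta(x))\le Q_n(x,\theta^0)$, the mean value theorem gives
\begin{equation}\label{qml}
c\|\hat\theta(x)-\theta^0\|\le\sup_\Theta\|\nabla Q_n(x,\cdot)-\nabla Q^0\|.
\end{equation}

The summand of $\nabla Q_n$ is $g_t=(1-u_t^2)\nabla\log\sigma_t^2$. By {\bf A4}, $g_t$ and its partial derivatives in the virtual returns are bounded by $CJ\{1+(x'y_t)^2\}$. Its derivatives in $\theta$ are bounded by $CJ^2\{1+(x'y_t)^2\}$.

The dates with $\overline W_t>n^{1/6}$ contribute, in expectation, $\lesssim E[\overline W_t^2\ind_{\{\overline W_t>n^{1/6}\}}]\lesssim n^{-1/3-\nu/6}$. For the other dates, Lemma \ref{maxi}(a) applies with $\Lambda_t\lesssim\overline W_t^3\ind_{\{\overline W_t\le n^{1/6}\}}$, for which $E\Lambda_t^2\lesssim n^{(2-\nu)/6}$. Thus
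\begin{equation}\label{grad}
\sup_{\cS\times\Theta}\|\nabla Q_n-\nabla Q\|=O_P(n^{-1/3-\nu/13}).
\end{equation}
By {\bf A5} and \eqref{qml}, $\sup_\cX\|\hat\theta(x)-\theta(x)\|$ is of the same order. As $\|\nabla\log\sigma_t\|\le CJ$, uniformly in $x\in\cX$ and in $t$,
$$\frac{\sigma_t(x,\hat\theta(x))}{\sigma_t(x,\theta(x))}=1+o_P(r_n).$$

Theorem \ref{main} and the regularity of $F$ and $\gamma$ now give, uniformly in $x\in\cX$ and for $s$ in any bounded set,
\begin{equation}\label{expand}
\left|F_n\big(x,\hat\theta(x),\xi(x)+sr_n\big)-\alpha-s\varphi(x)r_n\right|\le\{6\gamma^2(x)\}^{1/3}r_n+o_P(r_n).
\end{equation}
Taking $s=\pm[\{6\gamma^2(x)\}^{1/3}/\varphi(x)+\eps/2]$ shows that $|\hat\xi_\alpha(x)-\xi(x)|\le|s|r_n$. The first claim follows. By \eqref{gamcont}, we also get $\hat\gamma(\hat\omega(x))=\gamma(x)+o_P(1)$ uniformly.

For the second claim, write $\VaR_{H,t}(x)=-\sigma_t(x,\hat\theta(x))\,\xi'$, where $\xi'=\xi(x)+o_P(r_n)$. By \eqref{expand}, $|F_n(x,\hat\theta(x),\xi')-\alpha|<\hat\Delta(x)$ with probability tending to one, for all $x$ and $t$. Hence $\hat\xi_{\alpha-\hat\Delta(x)}(x)\le\xi'\le\hat\xi_{\alpha+\hat\Delta(x)}(x)$, which is \eqref{band}.\hfill$\Box$

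\subsection{Proofs of Lemma \ref{ebe} and Theorem \ref{fhs}}

{\bf Proof of Lemma \ref{ebe}.} The Student loss has bounded first and second derivatives with respect to $\log\sigma^2$. Its gradient and Hessian in $\theta$ are thus bounded by $CJ^2$, whatever the data. For each asset, split the dates into residue classes modulo $2J$. Apply Berbee's coupling and Hoeffding's inequality at each point of an $n^{-1}$-net of $\Theta$. The gradient of the criterion is then uniformly within $n^{-1/2+o(1)}$ of its expectation, except with probability $o(1/m)$.

It remains to control the truncation. Let $R_{it}=\sum_{j>J}j(e^{-cj}y_{i,t-j}^2)^{s/2}$. Including the lags beyond $J$ changes $\log\sigma^2$ by at most $CR_{it}$, and changes its gradient by at most $CJR_{it}$. The expectation of $R_{it}$ is smaller than any power of $m$. The argument of \eqref{qml} and a union bound over the assets give $\max_i\|\hat\theta_i-\theta_i\|=O_P(n^{-0.46})$. Since $\|\nabla\log\sigma^2\|\le CJ$, {\bf A7} follows.\hfill$\Box$

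\medskip\noindent{\bf Proof of Theorem \ref{fhs}.} Write $w=w_t(x)$. By {\bf A7}, the scenario for date $s$, divided by $\bar\sigma_t(x)$, differs from $w'\eta_s$ by at most $O_P(n^{-0.45})\|\eta_s\|_\infty$, uniformly in $x$, $t$ and $s$. By {\bf A6}, the fraction of dates with $\|\eta_s\|_\infty>n^{0.1}$ is $O_P(n^{-0.4})$. At the other dates the difference is $O_P(n^{-0.35})$.

Both quantities are $o_P(r_n)$. By monotonicity and Theorem \ref{main} applied to $(\eta_t)$, the empirical distribution function of the rescaled scenarios satisfies \eqref{expand}, with $w$ in place of $x$.

Replacing $\eta_s$ by $\hat\eta_s$ in $\hat\gamma$ changes it by at most
$$O_P(n^{-0.45})\,n^{2/5}\,\frac1n\sum_s(1+\|\eta_s\|_\infty^2)=o_P(1).$$
Moreover $\|\hat w_t(x)-w\|_1=O_P(n^{-0.45})$. By \eqref{gamcont}, the estimated coefficient converges uniformly to $\gamma(w)$. The conclusion follows as in the proof of Theorem \ref{vhs}.\hfill$\Box$

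\subsection{Proof of Theorem \ref{sharp}}

{\it Upper bound.} Let $Q^0$ be the population QML criterion of $(f_t)$, computed with all lags. In the dynamic case it is twice continuously differentiable, has its unique minimum at $\theta_0$, and has a positive definite Hessian there (Francq and Zakoïan, 2004). It therefore grows quadratically on the compact set $\Theta$.

For $x\in\cX_n$, the $x'e_t$ are iid $\mathcal N(0,\tau^2/k_n)$. The derivative bounds preceding \eqref{grad} give $\|\nabla Q(x,\cdot)-\nabla Q^0\|\le CJ^2k_n^{-1/2}$; the lags beyond $J$ contribute less than any power of $n$. By \eqref{qml} and \eqref{grad},
\begin{equation}\label{thetaex}
J\max_{\cX_n}\|\hat\theta(x)-\theta_0\|=O_P(J^3k_n^{-1/2})=o_P(r_n).
\end{equation}
It follows that
$$F(x,\hat\theta(x),\xi)=\Phi(\xi)+o_P(r_n)$$
uniformly for $x\in\cX_n$ and bounded $\xi$. The same holds trivially in the static case.

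For $x\in\cX_n$ we have $s_t^2=\tau^2(1+\xi^2\sum_j\dot\sigma_{tj}^2)X/k_n$. Here $X$ is chi-square with $k_n-1$ degrees of freedom, and is independent of the factor and of the virtual returns. Hence $\gamma(x,\theta_0,\xi_\alpha)\to\gamma_0$. Theorem \ref{main} and \eqref{gamcont} give the first assertion of (i) and the upper bounds in both limits.

\medskip\noindent{\it Steering the virtual returns.} Let $w=(w_t)_{1-J\le t\le n}$ be a nonzero function of the factor process, with $\|w\|^2\le2(1-\eps)\tau^2L$. We claim that, with probability tending to one, some $x\in\cX_n$ satisfies
\begin{equation}\label{steer}
|x'e_t-w_t|\le\tau\pi_n\frac{|w_t|}{\|w\|}+\pi_n^{1/3}r_n\qquad\text{for all }1-J\le t\le n .
\end{equation}
This is in the spirit of the result of Gluskin (1989) on balls contained in Gaussian polytopes.

Given the factor, the scores $\sum_tw_te_{it}/(\tau\|w\|)$, $i\le m$, are iid $\mathcal N(0,1)$. The expected number of scores in $[\|w\|/\tau,\|w\|/\tau+\pi_n]$ is at least $n^{2/3}\pi_n\exp(\eps L-C\sqrt L)$. This is much larger than $k_n$. With probability tending to one, we can thus let $x$ be equally weighted on the first $k_n$ assets with such a score.

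The components of the paths $(e_{it})_t$ orthogonal to $w$ are independent of the scores. Their average over the chosen assets has centered Gaussian entries, with variance at most $\tau^2/k_n$. Its largest entry is $O_P\{(\log n/k_n)^{1/2}\}$, which proves \eqref{steer}.

\medskip\noindent{\it Lower bound in (i).} Let $\Delta=(6\gamma_0^2)^{1/3}r_n$, and let $\xi'=\xi_\alpha+O(r_n)$ be deterministic. For a path $v$ of returns, let $\sigma_t[v]$ be the filter \eqref{filter} at $\theta_0$. Put
$$d_t=\xi'\sigma_t[f]-f_t,$$
and let $g_t$ be the gradient at $f$ of the map $v\mapsto\xi'\sigma_t[v]-v_t$. The vector $g_t$ is supported in $[t-J,t]$, depends only on the past of the factor, and satisfies $1\le\|g_t\|\le\|g_t\|_1\le C$. Define
$$\bar d=\frac{(1-\eps)\tau\Delta}{\gamma_0},\qquad\mathcal A=\{1\le t\le n:0\le d_t\le\bar d\,\|g_t\|\}.$$

The conditional density of $f_t$ is $\phi(\cdot/\sigma_{0t})/\sigma_{0t}$, and $E[\|g_t\|\phi(\xi_\alpha)/\sigma_{0t}]\to\gamma_0/\tau$. We compute conditional expectations given the past and apply the ergodic theorem. The martingale remainders have relative variance $O\{1/(nr_n)\}$. This gives
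\begin{align*}
|\mathcal A|&=\frac{n\bar d\gamma_0}\tau\{1+o_P(1)\}=(1-\eps)n\Delta\{1+o_P(1)\},\\
\sum_{t\in\mathcal A}\frac{d_t^2}{\|g_t\|^2}&=\frac{n\bar d^3\gamma_0}{3\tau}\{1+o_P(1)\}=2(1-\eps)^3\tau^2L\{1+o_P(1)\}.
\end{align*}

Call $t$ \emph{near} if $|d_t|\le r_n\log n$. Call a near date \emph{crowded} if another near date lies within distance $J$. The expected number of crowded dates is $O(nJr_n^2\log^2n)=o(nr_n)$. Let $\mathcal A'$ be the set of uncrowded dates of $\mathcal A$, and put
$$w=-\sum_{t\in\mathcal A'}\Big(d_t+\frac{r_n}{\log n}\Big)\frac{g_t}{\|g_t\|^2}.$$
The summands have disjoint supports. Hence $\|w\|_\infty\le Cr_n$ and $\|w\|^2=2(1-\eps)^3\tau^2L\{1+o_P(1)\}$. Choose $x$ by \eqref{steer}. Uniformly in $t$,
$$\xi'\sigma_t(x,\theta_0)-x'y_t=d_t+g_t'w+o(r_n/\log n).$$

For $t\in\mathcal A'$ the right side is negative, so the violation at $t$ has been erased. For a date which is not near, the sign is that of $d_t$. For an uncrowded near date outside $\mathcal A$ we have $g_t'w=0$, so the sign is that of $d_t$ unless $|d_t|\le r_n/\log n$. Only $o_P(nr_n)$ dates are crowded or satisfy this last inequality. Finally, the fraction of dates with $d_t\ge0$ is $\Phi(\xi')+O_P(n^{-1/2})$. Therefore
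$$F_n(x,\theta_0,\xi')\le\Phi(\xi')-(1-\eps)\Delta+o_P(r_n).$$

Take $\xi'=\xi_\alpha+(1-2\eps)\Delta/\phi(\xi_\alpha)$. The right side is then less than $\alpha$ with probability tending to one. By \eqref{thetaex}, replacing $\theta_0$ by $\hat\theta(x)$ multiplies all residuals by $1+o_P(r_n)$. Thus $\hat\xi_\alpha(x)\ge\xi'-o_P(r_n)$. Since $\eps$ is arbitrary, (i) is proved.

\medskip\noindent{\it Proof of (ii).} Uniformly on $\cX_n$, we have $\hat\xi_\alpha(x)\to\xi_\alpha$ and $\sigma_{n+1}^2(x,\hat\theta(x))\ge c_0(\theta_0)-o_P(1)$. Conversely, fix $j_0$ and apply \eqref{steer} with $w_t=-f_t$ for $n-j_0<t\le n$, and $w_t=0$ otherwise. The resulting portfolio satisfies
$$\sigma_{n+1}^2(x,\hat\theta(x))\le c_0(\theta_0)+\sum_{j>j_0}c_j(\theta_0)f_{n+1-j}^2+o_P(1).$$
The expectation of the sum tends to zero as $j_0\to\infty$.\hfill$\Box$

\subsection{Proof of Theorem \ref{minimax}}

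Let $h\asymp(\log m/n)^{1/(2\kappa+3)}$, chosen so that $k=h^{-2}$ is an odd integer.

\medskip\noindent{\it Upper bound.} Let $\cK$ be a bounded kernel on $[-1,1]$ with integral one, whose moments of orders $1,\dots,\lceil\kappa\rceil$ vanish. Put
$$\Gamma(v)=\int_v^\infty\cK,\qquad\tilde F_n(x,\xi)=\frac1n\sum_{t=1}^n\Gamma\Big(\frac{x'y_t-\xi}h\Big).$$
The bias of $\tilde F_n$ is $O(h^{\kappa+1})$. For the stochastic part, use symmetrization and \eqref{smooth}, with $z_t=\xi-x'e_t$ and $EB_t\le Ch$. The supremum on the right of \eqref{smooth} is attained at a vertex of $\cS$ and an endpoint of $[-C,C]$. Its expectation is thus at most $C(nh\log m)^{1/2}$. Hence
$$E\sup_{x\in\cS,\,|\xi|\le C}|\tilde F_n-F|\le Ch^{\kappa+1}+C\Big(\frac{\log m}{nh}\Big)^{1/2}\le C'h^{\kappa+1}.$$
Let $\tilde\xi(x)$ minimize $|\tilde F_n(x,\xi)-\alpha|$ over $|\xi|\le C$. Then $|F(x,\tilde\xi(x))-\alpha|\le2\sup|\tilde F_n-F|$. The lower bound on the density and the boundedness of $\tilde\xi$ give the result.

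\medskip\noindent{\it Lower bound.} Let $p_0$ be a smooth, compactly supported density which equals a constant $c_1>0$ on $[-3,3]$ and has mass $\alpha$ on $(-\infty,0]$. Let $\psi$ be smooth, odd, supported in $[-1,1]$ and positive on $(0,1)$. Let $e$ be uniform on $\{-1,1\}^m$. For a set $B$ of $k$ assets, put $Z_B=k^{-1/2}\sum_{i\in B}e_i$, and let $x_B$ be equally weighted on $B$. Thus $x_B'e=hZ_B$.

For a small constant $a>0$, let $P_B$ be the distribution under which $f$, given $e$, has density
$$p_0(v)+ah^\kappa\psi'(v/h)\,\mathrm{sign}(Z_B).$$
Then $P_B\in\mathcal P_\kappa$, and every $x'y$ has density $c_1+O(h^\kappa)$ on $[-2,2]$. Moreover,
$$P_B(x_{B'}'y\le0)=\alpha-ah^{\kappa+1}\mu(B,B'),\qquad\mu(B,B')=E[\psi(Z_{B'})\,\mathrm{sign}(Z_B)].$$
By the central limit theorem, $\mu(B,B)=E\psi(|Z_B|)$ has a positive limit. Deleting from $Z_{B'}$ the terms indexed by $B\cap B'$ makes it independent of $Z_B$. This shows that
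$$|\mu(B,B')|\le\|\psi'\|_\infty(|B\cap B'|/k)^{1/2}.$$
Fix a small $\eps>0$. If $|B\cap B'|\le\eps k$, the $\alpha$-quantiles of $x_{B'}'y$ under $P_B$ and under $P_{B'}$ differ by at least $cah^{\kappa+1}$.

A random set of size $k$ meets a given one in more than $\eps k$ points with probability at most $2^k(k/m)^{\eps k}$. By {\bf A1}, $\log(m/k)\ge c\log m$. A greedy choice therefore gives at least $\exp(c\eps k\log m)$ sets with pairwise intersections at most $\eps k$.

The Kullback--Leibler divergence of $n$ observations from $P_B$, relative to the distribution with $a=0$, is at most $Cna^2h^{2\kappa+1}\le C'a^2k\log m$. For $a$ small, Fano's inequality (Tsybakov, 2009, Theorem 2.5) gives a lower bound of order $h^{\kappa+1}$.\hfill$\Box$

\begin{center}\Large\bf References\end{center}
\begin{description}
\item[Barone-Adesi, G., Giannopoulos, K. and L. Vosper] (1999) VaR without correlations for portfolios of derivative securities. {\it Journal of Futures Markets} 19, 583--602.
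\item[Bartl, D. and S. Mendelson] (2023a) Empirical approximation of the gaussian distribution in $\mathbb R^d$. arXiv:2309.02013.
\item[Bartl, D. and S. Mendelson] (2023b) A uniform Dvoretzky--Kiefer--Wolfowitz inequality. arXiv:2312.06442.
\item[Bartl, D. and S. Mendelson] (2026) On the structure of marginals in high dimensions. arXiv:2603.17291.
\item[Berbee, H.C.P.] (1979) {\it Random Walks with Stationary Increments and Renewal Theory.} Mathematisch Centrum, Amsterdam.
\item[Beutner, E., Heinemann, A. and S. Smeekes] (2024) A residual bootstrap for conditional Value-at-Risk. {\it Journal of Econometrics} 238, 105554.
\item[Boucheron, S., Lugosi, G. and P. Massart] (2013) {\it Concentration Inequalities.} Oxford University Press.
\item[Carrasco, M. and X. Chen] (2002) Mixing and moment properties of various GARCH and stochastic volatility models. {\it Econometric Theory} 18, 17--39.
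\item[Dhaene, J., Denuit, M., Goovaerts, M.J., Kaas, R. and D. Vyncke] (2002) The concept of comonotonicity in actuarial science and finance: theory. {\it Insurance: Mathematics and Economics} 31, 3--33.
\item[Embrechts, P., Schied, A. and R. Wang] (2022) Robustness in the optimization of risk measures. {\it Operations Research} 70, 95--110.
\item[Fan, J., Zhang, J. and K. Yu] (2012) Vast portfolio selection with gross-exposure constraints. {\it Journal of the American Statistical Association} 107, 592--606.
\item[Feng, H., Ning, Y. and J. Zhao] (2022) Nonregular and minimax estimation of individualized thresholds in high dimension with binary responses. {\it The Annals of Statistics} 50, 2284--2305.
\item[Francq, C. and J.M. Zakoïan] (2004) Maximum likelihood estimation of pure GARCH and ARMA-GARCH processes. {\it Bernoulli} 10, 605--637.
\item[Francq, C. and J.M. Zakoïan] (2015) Risk-parameter estimation in volatility models. {\it Journal of Econometrics} 184, 158--173.
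\item[Francq, C. and J.M. Zakoïan] (2018) Estimation risk for the VaR of portfolios driven by semi-parametric multivariate models. {\it Journal of Econometrics} 205, 381--401.
\item[Francq, C. and J.M. Zakoïan] (2020) Virtual Historical Simulation for estimating the conditional VaR of large portfolios. {\it Journal of Econometrics} 217, 356--380. arXiv:1909.04661.
\item[Gluskin, E.D.] (1989) Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. {\it Mathematics of the USSR-Sbornik} 64, 85--96.
\item[Horowitz, J.L.] (1992) A smoothed maximum score estimator for the binary response model. {\it Econometrica} 60, 505--531.
\item[Hull, J. and A. White] (1998) Incorporating volatility updating into the historical simulation method for value-at-risk. {\it Journal of Risk} 1, 5--19.
\item[Ju, X. and N.D. Pearson] (1999) Using value-at-risk to control risk taking: how wrong can you be? {\it Journal of Risk} 1, 5--36.
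\item[Khribch, E.M. and B.-E. Chérief-Abdellatif] (2026) Convex order under a tail envelope. arXiv:2612.04017.
\item[Kim, J. and D. Pollard] (1990) Cube root asymptotics. {\it The Annals of Statistics} 18, 191--219.
\item[Koltchinskii, V. and D. Panchenko] (2002) Empirical margin distributions and bounding the generalization error of combined classifiers. {\it The Annals of Statistics} 30, 1--50.
\item[Ledoux, M. and M. Talagrand] (1991) {\it Probability in Banach Spaces.} Springer.
\item[Montanari, A. and K. Zhou] (2022) Overparametrized linear dimensionality reductions: from projection pursuit to two-layer neural networks. arXiv:2206.06526.
\item[Pisier, G.] (1981) Remarques sur un résultat non publié de B. Maurey. {\it Séminaire d'Analyse Fonctionnelle 1980--1981}, École Polytechnique, exposé 5.
\item[Tsybakov, A.B.] (2009) {\it Introduction to Nonparametric Estimation.} Springer.
\end{description}

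\end{document}
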